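\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\sd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle_{\tau}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\title[Extreme values of the argument in short intervals]{Extreme values of the argument of the Riemann zeta-function in almost all short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the Riemann Hypothesis, Inoue, Kobayashi and Toma gave an explicit lower bound for the extreme values of $S(t+h)-S(t)$ on $[T,2T]$. We prove unconditionally that their main term is attained in almost all very short intervals, and we extend the range of $h$ up to $1$. We also give explicit bounds valid in every interval $[T,T+T^{a}]$ with $a>27/82$, and apply the results to $r$-gaps between zeros.
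\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of results}}

Let $S(t)=\frac1\pi\arg\zeta(\frac12+it)$. The argument is obtained by continuous variation along the horizontal line from $+\infty$, and at a jump $S$ is the mean of its one-sided limits. Let $N(t)$ count, with the same convention, the zeros $\beta+i\gamma$ of $\zeta$ with $0<\gamma<t$. For $0<h\le1$ the Riemann--von Mangoldt formula gives
\begin{equation}\label{RvM}
N(t+h)-N(t)=\frac{h}{2\pi}\log t+S(t+h)-S(t)+O\Big(h+\frac1t\Big).
\end{equation}
Thus an extreme value of $S(t+h)-S(t)$ marks an interval with unusually many or unusually few zeros.

Selberg (unpublished) and Tsang \cite{Ts} proved that the supremum of $\pm(S(t+h)-S(t))$ over $[T,2T]$ is $\gg(h\log T)^{1/2}$ under the Riemann Hypothesis (RH), provided that $1/\log T\ll h\ll1/\log\log T$. Without RH, Tsang obtained the exponent $1/3$. Inoue, Kobayashi and Toma \cite{IKT} proved under RH that
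\begin{equation}\label{IKT}
\sup_{T\le t\le2T}\{\pm(S(t+h)-S(t))\}\ge(1-E)\sqrt{\frac h\pi\log T}
\end{equation}
for $C/\log T\le h\le c/\log\log T$. Here $E$ is an explicit error term, which is small when $C$ is large and $c$ is small. Zhao \cite{Zh} then bounded from below the measure of the set on which values of the Selberg--Tsang size occur, again with the exponent $1/2$ under RH and $1/3$ unconditionally.

These results do not say how the extreme values are spread over $[T,2T]$. We show that they occur in nearly every short subinterval. The proof needs neither RH nor the restriction $h\le c/\log\log T$. For $0<h\le1$ put
\[
Q(h,T)=\min\Big\{h\log T,\frac{\log T}{\log\log T}\Big\},\qquad
\V(h,T)=\frac2\pi\bigg(\log T\int_{\log\log T}^{\infty}\frac{\sin^2(hu/2)}{u^2}\sd u\bigg)^{1/2}.
\]
Then $\V(h,T)^2\asymp Q(h,T)$. Since $\int_0^\infty u^{-2}\sin^2(hu/2)\sd u=\pi h/4$, we have
\begin{equation}\label{Vasy}
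\V(h,T)=\big(1+O(h\log\log T)\big)\sqrt{\frac h\pi\log T},
\end{equation}
while $\V(h,T)\sim\frac{\sqrt2}{\pi}\sqrt{\log T/\log\log T}$ if $h\log\log T\to\infty$.

\begin{theorem}\label{T1}
For every $\epsilon>0$ there are $C,c>0$ with the following property. Let $T$ be large, $C/\log T\le h\le1$, $Q=Q(h,T)$, and $e^{CQ}/\log T\le H\le T$. Then
\[
\sup_{\tau\le t\le\tau+H}\{\pm(S(t+h)-S(t))\}\ge(1-\epsilon)\V(h,T)
\]
for both signs and for all $\tau\in[T,2T]$ outside a set of measure at most
\[
T(H\log T)^{-c}+T\exp(-cQ^{3/4}).
\]
Under RH the second term may be omitted.
\end{theorem}

The exceptional set has measure $o(T)$ as soon as $h\log T\to\infty$, and under RH as soon as $H\log T\to\infty$. One may always take $H\le T^{C/\log\log T}$. When $h\log T$ is bounded, $H$ may be a bounded multiple of the mean spacing of the zeros.

For longer intervals there is a bound with no exceptional set.

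\begin{theorem}\label{T2}
Let $\epsilon>0$ and let $T$ be large.
\begin{enumerate}
\item[(i)] Fix $27/82<a\le1$. For $C(a,\epsilon)/\log T\le h\le1$ we have, unconditionally,
\[
\sup_{T\le t\le T+T^a}\{\pm(S(t+h)-S(t))\}\ge\bigg(\sqrt{\frac{82a-27}{55}}-\epsilon\bigg)\V(h,T).
\]
\item[(ii)] Assume RH. For $\log T\le H\le T$ and $C(\epsilon)/\log H\le h\le1$ we have
\[
\sup_{T\le t\le T+H}\{\pm(S(t+h)-S(t))\}\ge(\sqrt2-\epsilon)\V(h,H).
\]
\end{enumerate}
\end{theorem}

Under RH, therefore, the main term of \eqref{IKT} is already attained in every interval $[T,T+\sqrt T]$. The exponent $27/82$ is the one in Karatsuba's work \cite{Ka} on zeros in short intervals. For $S(t)$ itself, Korolev \cite{Ko} found values of order $\sqrt{\log H/\log\log H}$ in short intervals under RH. Long resonators give larger values of $S(t)$ under RH \cite{BS,CM}, but locate them only in intervals $[T^b,T]$ with $b<1$.

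We apply these theorems to gaps between zeros. Let $0<\gamma_1\le\gamma_2\le\cdots$ be the ordinates of the zeros in the upper half-plane. Selberg announced that the normalized $r$-gaps $(\gamma_{n+r}-\gamma_n)/(2\pi r/\log\gamma_n)$ deviate from $1$ infinitely often, in both directions, by $\gg r^{-2/3}$, and by $\gg r^{-1/2}$ under RH. Proofs are in \cite{CTB,In}, and a version for a positive proportion of the gaps is in \cite{Zh}. Under RH, the deviation $(\sqrt2-o(1))/\sqrt r$ was obtained in \cite{IKT}.

For $\tau\in[T,2T]$ let $\lambda_r(\tau,H)$ and $\mu_r(\tau,H)$ be the largest and the smallest value of $(\gamma_{n+r}-\gamma_n)/(2\pi r/\log T)$ among those $n$ for which $[\gamma_n,\gamma_{n+r}]$ meets $[\tau,\tau+2H]$.

\begin{theorem}\label{T3}
Let $\epsilon>0$ and $0<a\le1$. There are $C,c>0$ such that, for $r\ge C$ and $T\ge T_0(r,a,\epsilon)$, the inequalities
\begin{equation}\label{gaps}
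\lambda_r(\tau,H)\ge1+\frac{\Theta-\epsilon}{\sqrt r},\qquad\mu_r(\tau,H)\le1-\frac{\Theta-\epsilon}{\sqrt r}
\end{equation}
hold in each of the following cases.
\begin{enumerate}
\item[(i)] $\Theta=\sqrt2$, $e^{Cr}/\log T\le H\le T$, and $\tau\in[T,2T]$ lies outside a set of measure at most $T(H\log T)^{-c}+T\exp(-cr^{3/4})$. Under RH the second term may be omitted.
\item[(ii)] $a>27/82$, $\Theta=\sqrt{2(82a-27)/55}$, $\tau=T$ and $H=T^a$.
\item[(iii)] RH holds, $\Theta=2\sqrt a$, $\tau=T$ and $H=T^a$.
\end{enumerate}
\end{theorem}

As in \cite{IKT}, we use the resonance method of Montgomery--Odlyzko \cite{MO} and Soundararajan \cite{So}. Our resonator is supported on fractions instead of integers, which gains a factor $\sqrt2$ at a given length. Fractions give a similar gain in the work of de la Bret\`eche and Tenenbaum \cite{BT} on G\'al sums. A resonator of length slightly below $\sqrt T$ then suffices for the constant in \eqref{IKT}.

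We use the remaining length in two ways. First, we bound the variance of short averages of the resonance weight. Second, we insert the weight into Selberg's zero-density argument \cite{Se}, and so show that zeros off the critical line have little effect where the weight is concentrated. The earlier unconditional arguments \cite{Ts,Do,Zh} use a density theorem without the weight, and this leads to the exponent $1/3$.

Our last theorem shows that the resonator is asymptotically optimal for its length. It is the analogue for fractions of the limitation proved in \cite{IKT}. For a positive rational $q=m/n$ in lowest terms, write $\|q\|=mn$.

\begin{theorem}\label{T4}
Let $0<h\le1$, and let $f$ be a complex function on the positive rationals supported on $\|q\|\le L$. As $h\log L\to\infty$, we have
\[
\bigg|\frac2\pi\sum_{n\ge2}\frac{\Lambda(n)\sin(\frac h2\log n)}{\sqrt n\log n}\sum_qf(q)\overline{f(nq)}\bigg|\le(\sqrt2+o(1))\V(h,L)\sum_q|f(q)|^2.
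\]
\end{theorem}

Section \ref{S2} passes from $S(t)$ to gaps. Section \ref{S3} constructs the resonator and studies its short averages, and Section \ref{S4} treats the zeros off the critical line. The four theorems are proved in Sections \ref{S5}--\ref{S8}.

\section{\textbf{From extreme values of $S(t)$ to large and small $r$-gaps}}\label{S2}

The following is a local form of the argument in \cite{In,IKT}.

\begin{proposition}\label{Pgap}
Let $0<\epsilon<\Theta$ and $r>\Theta^2$, let $T$ be large in terms of these, and put $h_\pm=2\pi(r\mp(\Theta-\epsilon)\sqrt r)/\log T$. Let $\tau\in[T,2T]$ and $4\pi r/\log T\le H\le T$. If
\[
\sup_{\tau\le t\le\tau+H}\{\pm(S(t+h_\pm)-S(t))\}\ge(\Theta-\epsilon/2)\sqrt r
\]
for both signs, then \eqref{gaps} holds.
\end{proposition}

\begin{proof}
By \eqref{RvM} there are $t_\pm\in[\tau,\tau+H]$ with $\pm(N(t_\pm+h_\pm)-N(t_\pm)-r)>0$. Hence the interval $[t_+,t_++h_+]\subset[\tau,\tau+2H]$ contains at least $r+1$ ordinates, which gives the bound for $\mu_r$. The interval $(t_-,t_-+h_-)$ contains fewer than $r$ ordinates. If $n$ is maximal with $\gamma_n\le t_-$, then $\gamma_{n+r}\ge t_-+h_-$, which gives the bound for $\lambda_r$.
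\end{proof}

\section{\textbf{Resonance method in short intervals}}\label{S3}

Fix a large number $K$, a number $\theta\in[1/K,1-1/K]$ and a sign $\nu\in\{1,-1\}$. For $X\le T$ and $0<h\le1$ put
\[
\ell=\max\{1/h,\log\log X\},\quad Q=Q(h,X)=\frac{\log X}{\ell},\quad\V=\V(h,X),
\]
and let $L=X^\theta$ and $\Delta=K^2\ell$. We always assume that $Q$, and hence $X$, is sufficiently large in terms of $K$ and $\theta$. In particular $e^\Delta=X^{K^2/Q}$ is as small a power of $X$ as we please, and $h\ell\le Q$. Implied constants may depend on $K$ and $\theta$ unless they are called absolute. The constant in $O(1/K)$ is always absolute.

\subsection{Preliminaries}

We write $\widehat g(\xi)=\int g(u)e^{-iu\xi}\sd u$. The letter $q$ denotes a positive rational. We have $\|qq'\|\le\|q\|\|q'\|$ and
\begin{equation}\label{space}
|\log q|\ge\tfrac12\|q\|^{-1/2}\qquad(q\ne1).
\end{equation}

\begin{lemma}\label{Lprime}
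We have $\V^2\asymp Q$ with absolute constants. For $\log\log X\le u_1<u_2\le\infty$ we have, as $X\to\infty$,
\[
\sum_{u_1<\log p\le u_2}\frac{\sin^2(\frac h2\log p)}{p\log p}=\int_{u_1}^{u_2}\frac{\sin^2(hu/2)}{u^2}\sd u+o(1/\ell).
\]
\end{lemma}

\begin{proof}
The integral defining $\V$ is at most $\min\{\pi h/4,1/\log\log X\}\le1/\ell$. The interval $[\ell,8\ell]$ is longer than the period $2\pi/h$, so it contributes $\gg1/\ell$.

The function $\sin^2(hu/2)/u$ and its derivative are $O(h)$ for $u\ge1$. By the prime number theorem and partial summation, the error in the second assertion is $O(h(\log\log X)^{-2})=o(1/\ell)$.
\end{proof}

Let $k(z)$ be the constant multiple of $(\sin(\Delta z/4)/z)^4$ with $\int k(u)\sd u=1$. Then $k\ge0$ on the real line. Its transform $\widehat k$ is real and supported on $[-\Delta,\Delta]$, and $|\widehat k|\le1$. With absolute constants, we have $\widehat k(\xi)=1+O(\xi^2/\Delta^2)$ and
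\begin{equation}\label{kbound}
k^{(j)}(x+iy)\ll\Delta^{j+1}\cosh(\Delta y)(1+\Delta|x|)^{-4}\qquad(j=0,1).
\end{equation}
Put $S_h(t)=S(t+\frac h2)-S(t-\frac h2)$, and define
\begin{gather*}
D(t)=\sum_{2\le n\le e^\Delta}b(n)\cos(t\log n),\qquad b(n)=-\frac2\pi\frac{\Lambda(n)\sin(\frac h2\log n)}{\sqrt n\log n}\widehat k(\log n),\\
Z(t)=\sum_\pm\sum_{\beta>1/2}\frac{\cosh(\Delta(\beta-\frac12))-1}{(1+\Delta|\gamma-t\pm\frac h2|)^4}.
\end{gather*}
Under RH we have $Z=0$. Note that
\begin{equation}\label{bbound}
|b(n)|\le n^{-1/2},\qquad\sum_{\log n\le v}b(n)^2\le h^2\sum_{\log n\le v}\frac{\Lambda(n)^2}{n}\ll(hv)^2\quad(v>0).
\end{equation}

\begin{lemma}\label{Lconv}
For $T\le t\le3T$ we have, with an absolute constant,
\[
\int_{-\infty}^\infty S_h(t+u)k(u)\sd u=D(t)+O(Z(t)+1).
\]
\end{lemma}

\begin{proof}
Let $V$ be analytic in the strip $-\frac32\le\Im z\le0$, and suppose that $V(z)\ll(1+|z|)^{-2}$ there. Tsang's convolution formula \cite[Lemma 5]{Ts}, which is unconditional, states that
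\begin{align*}
\int_{-\infty}^\infty\log\zeta(\tfrac12+i(t+u))V(u)\sd u
&=\sum_{n\ge2}\frac{\Lambda(n)\widehat V(\log n)}{n^{1/2+it}\log n}-2\pi\int_0^{1/2}V(-t-iv)\sd v\\
&\quad+2\pi\sum_{\beta>1/2}\int_0^{\beta-1/2}V(\gamma-t-iv)\sd v.
\end{align*}
We choose $V(z)=k(z-\frac h2)-k(z+\frac h2)$, take imaginary parts and divide by $\pi$. Since $\widehat V(\xi)=-2i\sin(h\xi/2)\widehat k(\xi)$, the sum over $n$ gives $D(t)$. The second term is $O(1)$ because $e^\Delta\le T$.

As $k$ is real on the real line, \eqref{kbound} gives $\Im k(x-iv)\ll\Delta\sinh(\Delta v)(1+\Delta|x|)^{-4}$. Hence the zeros contribute $O(Z(t))$.
\end{proof}

\subsection{The resonator}

Put $u_0=\log\log X+\ell/K$, and let $\PP$ be the set of primes with $u_0<\log p\le K\ell$. Then $\sum_{p\in\PP}1/p\ll1$. Let $G$ be the completely multiplicative function with
\[
G(p)=C_0\sqrt{Q/p}\quad(p\in\PP),\qquad G(p)=0\quad(p\notin\PP),
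\]
where $C_0$ is a large absolute constant. Every $p\in\PP$ exceeds $(\log X)^{1+1/K}$, so that
\begin{equation}\label{Gbound}
G(p)^2\le\tfrac14p^{-1/(K+1)},\qquad\sum_qG(\|q\|)^2=\prod_{p\in\PP}\frac{1+G(p)^2}{1-G(p)^2}\le e^{O(Q)}.
\end{equation}

\begin{proposition}\label{Pres}
There is a nonnegative function $W(t)=\sum_{\|q\|\le L^2}w(q)q^{it}$ such that
\begin{equation}\label{wbound}
w(1)=1,\qquad|w(q)|\le2G(\|q\|),\qquad\sum_q|w(q)|\ll L\log L,
\end{equation}
and such that the constant term $\mathcal D$ of $W(t)D(t)$ satisfies
\[
\nu\mathcal D=\big(\sqrt{2\theta}+O(1/K)\big)\V.
\]
\end{proposition}

\begin{proof}
For $u\ge\log\log X$ we have $|\sin(hu/2)|/u\le1/\ell$. Hence the ranges $u\le u_0$ and $u>K\ell$ contribute at most $2/(K\ell)$ to the integral defining $\V$. Lemma \ref{Lprime} then gives
\[
J:=\sum_{p\in\PP}\frac{\sin^2(\frac h2\log p)}{p\log p}=(1+O(1/K))\frac{\pi^2\V^2}{4\log X}\asymp\frac1\ell.
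\]
Define $A>0$ by $2A^2J=(1-1/K)\log L$. Let $f$ be the multiplicative function supported on square-free products of primes in $\PP$, with
\[
f(p)=-\nu A\frac{\sin(\frac h2\log p)}{\sqrt p\log p}.
\]
Since $A\ll\ell\sqrt Q$ with an absolute constant, we have $2|f(p)|\le G(p)$ for a suitable $C_0$. Put
\[
R(t)=\sum_{\|q\|\le L}f(\|q\|)q^{it}=\sum_{n\le L}f(n)\prod_{p\mid n}2\cos(t\log p),
\]
and
\[
\mathcal N=\sum_{n\le L}2^{\omega(n)}f(n)^2,\qquad\Pi=\prod_{p\in\PP}(1+2f(p)^2),\qquad W(t)=\frac{R(t)^2}{\mathcal N}.
\]
Then $W\ge0$ and $w(1)=1$. The Cauchy--Schwarz inequality gives $\sum|w(q)|\le\#\{q:\|q\|\le L\}\ll L\log L$.

Choose an integer $n$ at random with probability $2^{\omega(n)}f(n)^2/\Pi$. The events $p\mid n$ are independent, with probabilities at most $2f(p)^2$. Thus $\log n$ has mean at most $(1-1/K)\log L$ and variance at most $K\ell\log L$. For $p\in\PP$ we have $\log p\le(\log L)/(2K)$. By Chebyshev's inequality, the event $n>L/p$ therefore has probability at most $4K^3/(\theta Q)$. It follows that
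\[
(1-1/K)\Pi\le\mathcal N_p:=\sum_{\substack{n\le L/p\\p\nmid n}}2^{\omega(n)}f(n)^2\le\mathcal N\le\Pi.
\]
The coefficients of $R^2$ are majorized by those of $\prod_{p\in\PP}(1+|f(p)|(p^{it}+p^{-it}))^2$. Hence $|w(q)|\le(\Pi/\mathcal N)G(\|q\|)$, and \eqref{wbound} follows.

Since $w(q)=w(1/q)$, we have $\mathcal D=\sum_nb(n)w(n)$. Only powers of primes in $\PP$ contribute. The squares and higher powers give $\ll Q\sum_{p>\log X}p^{-2}\ll1$. For $p\in\PP$ we have $w(p)=2f(p)\mathcal N_p/\mathcal N$ and $\widehat k(\log p)=1+O(1/K)$. Therefore
\[
\nu\mathcal D=(1+O(1/K))\frac4\pi AJ+O(1)=\big(\sqrt{2\theta}+O(1/K)\big)\V.\qedhere
\]
\end{proof}

Fix a smooth function $\Phi\ge0$ supported on $[\frac13,\frac23]$ with $\int\Phi=1$. Given $H$, put
\[
\av{g}=\frac1H\int g(t)\Phi\Big(\frac{t-\tau}H\Big)\sd t,\qquad E(t)=\int_{|u|>H/6}|S_h(t+u)|k(u)\sd u,
\]
and let $Z^*(t)=\max\{Z(t)-\sqrt Q/K,0\}$.

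\begin{proposition}\label{Pext}
Let $\tau\in[T,2T]$ and $3h\le H\le T$. Suppose that
\begin{equation}\label{good}
|\av W-1|\le1/K,\quad|\av{WD}-\mathcal D|\le1,\quad\av{WE}\le1,\quad\av{WZ^*}\le1.
\end{equation}
Then
\[
\Sigma:=\sup_{\tau\le t\le\tau+H}\{\nu(S(t+h)-S(t))\}\ge\big(\sqrt{2\theta}-O(1/K)\big)\V.
\]
\end{proposition}

\begin{proof}
If $\tau+H/3\le t\le\tau+2H/3$ and $|u|\le H/6$, then $\nu S_h(t+u)\le\Sigma$. For such $t$, Lemma \ref{Lconv} gives
\[
\Sigma\int_{|u|\le H/6}k(u)\sd u\ge\nu D(t)-E(t)-O\big(Z^*(t)+\sqrt Q/K+1\big)
\]
with an absolute constant. We multiply by $W(t)$ and average. By \eqref{good} and Proposition \ref{Pres}, the right-hand side becomes at least $(\sqrt{2\theta}-O(1/K))\V$, which is positive. Hence $\Sigma>0$, and the left-hand side becomes at most $(1+1/K)\Sigma$.
\end{proof}

\subsection{The variance of short averages}

We now show that the first three conditions in \eqref{good} hold for most $\tau$.

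\begin{proposition}\label{Pvar}
Let $X=T$, $\theta=\frac12-\frac1K$ and $1/\ell\le H\le T$. With $c_0=1/(40K^3)$ we have
\[
\int_T^{2T}\Big(|\av W-1|^2+|\av{WD}-\mathcal D|^2+\av{WE}\Big)\sd\tau\ll Te^{O(Q)}(H\ell)^{-c_0}.
\]
\end{proposition}

The main point is that frequencies close to zero carry little weight.

\begin{lemma}\label{Lanti}
Let $y\ge1/\ell$, and let $n\le e^\Delta$ be a positive integer with no prime factor in $\PP$. Then
\[
\sum_{\substack{q\ne1\\|\log(qn)|\le1/y}}G(\|q\|)^2\le e^{O(Q)}(y\ell)^{-2c_0}.
\]
\end{lemma}

\begin{proof}
Only those $q$ composed of primes in $\PP$ contribute.

Suppose first that $y\le e^{10\Delta}$, and put $y'=\min\{y,e^{u_0/2}\}$. Write $q=p^{\pm1}q'$ with $\|q\|=p\|q'\|$. Once $q'$ and the sign are fixed, $\log p$ lies in an interval of length $2/y'$. By the Brun--Titchmarsh inequality, the sum of $G(p)^2$ over these primes is $\ll Q/(y'u_0)\ll Q/(y'\ell)$. We sum over $q'$ using \eqref{Gbound}. Since $e^{u_0/2}\ge e^{\Delta/(2K^3)}\ge y^{2c_0}$, we have $y'\ell\ge(y\ell)^{2c_0}$, and the claim follows.

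Now suppose that $y>e^{10\Delta}$. As $qn\ne1$, \eqref{space} gives $\|q\|\ge y^2/(4n)\ge y$. By removing one prime at a time we can write $q=q_1q_2$, where $\|q\|=\|q_1\|\|q_2\|$ and $y^{1/2}\le\|q_1\|\le y^{3/5}$. By \eqref{space}, the logarithms of two distinct such $q_1$ differ by at least $\frac12y^{-3/5}>2/y$. So each $q_2$ occurs with at most one $q_1$. By \eqref{Gbound} we have $G(\|q_1\|)^2\le y^{-1/(2K+2)}$. We sum over $q_2$ and use $y\ell\le y^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pvar}]
Write $D=D_1+D_2$, where $D_1$ consists of the terms in which $n$ is a power of a prime in $\PP$. Let $g(t)=\sum c(q)q^{it}$ be one of $W$, $WD_1$, $WD_2$. Its coefficients are supported on $\|q\|\le L^2e^\Delta\le T$. By \eqref{space} its frequencies are at least $1/(2T)$ apart.

Put $y=\sqrt{H/\ell}$, so that $y\ell=H/y=\sqrt{H\ell}$. The mean value theorem of Montgomery and Vaughan \cite{MV} gives
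\begin{align}\label{MVT}
\frac1T\int_T^{2T}|\av g-c(1)|^2\sd\tau&\ll\sum_{q\ne1}|c(q)\widehat\Phi(H\log q)|^2\\
&\ll\sum_{0<|\log q|\le1/y}|c(q)|^2+\frac1{H\ell}\sum_q|c(q)|^2.\notag
\end{align}
We claim that this is $\ll e^{O(Q)}(H\ell)^{-c_0}$ in all three cases. For $g=W$ the claim follows from \eqref{Gbound}, \eqref{wbound} and Lemma \ref{Lanti} with $n=1$.

For $g=WD_1$ we have
\[
|c(q)|\le\sum_{p\in\PP}\sum_{j\ne0}p^{-|j|/2}G(\|qp^j\|).
\]
The primes not dividing $\|q\|$ contribute $\ll G(\|q\|)\sum_{p\in\PP}G(p)/\sqrt p\ll\sqrt Q\,G(\|q\|)$. At most $(\log T)/u_0\le KQ$ primes of $\PP$ divide $\|q\|$. For each of them,
\[
p^{-|j|/2}G(\|qp^j\|)\le(\sqrt p\,G(p))^{-|j|}G(\|q\|)\le2^{-|j|}G(\|q\|).
\]
Hence $c(q)\ll Q\,G(\|q\|)$, and we conclude as for $W$.

For $g=WD_2$ the coefficient at $qn^{\pm1}$ is $w(q)b(n)/2$, and these fractions are all distinct. By \eqref{bbound}, $\sum b(n)^2\ll(h\Delta)^2\ll Q^2$. This handles the last sum in \eqref{MVT}. Together with Lemma \ref{Lanti} and the symmetry $q\mapsto1/q$, it also handles the terms of the preceding sum with $q\ne1$. The terms with $q=1$ give $\ll(h/y)^2\le Q^2/(H\ell)$, again by \eqref{bbound}. This proves the claim.

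It remains to treat $\av{WE}$. We use Fujii's unconditional estimate (see \cite[\S9.25]{Ti}) in the form
\[
\int_{T/2}^{4T}S_h(t)^2\sd t\ll T\log(3+h\log T)\ll TQ.
\]
In the integral defining $E$ we apply this for $|u|\le T/2$, and we apply $S(t)\ll\log(|t|+2)$ for $|u|>T/2$. By \eqref{kbound} and Minkowski's inequality, the norm of $E$ in $L^2[T,3T]$ is $\ll T^{1/2}Q(H\ell)^{-2}$. By the mean value theorem and \eqref{Gbound}, the norm of $W$ is at most $T^{1/2}e^{O(Q)}$. Therefore
\[
\int_T^{2T}\av{WE}\sd\tau\le\int_T^{3T}W(t)E(t)\sd t\ll Te^{O(Q)}(H\ell)^{-2}.\qedhere
\]
\end{proof}

\section{\textbf{Zeros off the critical line}}\label{S4}

In this section $27/82<a\le1$ is fixed, and implied constants may depend on it. We take
\begin{equation}\label{params}
X=T,\qquad U=T^a,\qquad\theta=\frac{82a-27}{110}-\frac1K,\qquad\delta=\frac1{2K},
\end{equation}
with $K$ so large that $\theta\ge1/K$. Note that $\theta+\delta<a/2$. Our aim is the following density estimate with the weight $W$.

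\begin{proposition}\label{Pzero}
There is $c_1=c_1(a,K)>0$ such that, for every interval $I\subset[T,3T]$ of length $U$,
\[
\int_IW(t)Z^*(t)\sd t\ll U\exp(-c_1Q^{3/4}).
\]
\end{proposition}

\subsection{A mollified second moment}

Let $\phi\ge0$ be any smooth function supported on a subinterval of $[T/4,4T]$ of length at most $2U$, with $\phi^{(j)}\ll_jU^{-j}$. The approximate functional equation \cite[Lemma 1]{BCR} states that $|\zeta(\frac12+it)|^2=\mathcal A(t)+O(t^{-2/3})$, where
\begin{gather*}
\mathcal A(t)=2\sum_{m_1,m_2\ge1}\frac{(m_1/m_2)^{it}}{\sqrt{m_1m_2}}\,\Psi\Big(\frac{2\pi m_1m_2}t\Big),\\
\Psi(x)=\frac1{2\pi i}\int_{(2)}x^{-z}e^{z^2}(1-4z^2)\frac{\mathrm dz}z.
\end{gather*}
We have $x^j\Psi^{(j)}(x)\ll_{j,B}(1+x)^{-B}$ for all $j,B\ge0$. Put $\mathscr L_t=\log(t/2\pi)+2\gamma_0$, where $\gamma_0$ is Euler's constant.

\begin{lemma}\label{Ltwist}
Fix a small $\eta>0$. For $\|q\|\le T^{1-\eta}$ we have
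\[
\int\mathcal A(t)q^{it}\phi(t)\sd t=\int\frac{\mathscr L_t-\log\|q\|}{\|q\|^{1/2}}\phi(t)\sd t+O_\eta\big(\|q\|^{5/12}T^{9/20+3\eta}U^{-11/30}\big).
\]
\end{lemma}

\begin{proof}
Write $q=n_1/n_2$ in lowest terms, and put $x=m_2n_2$ and $d=m_1n_1-m_2n_2$. The terms of $\mathcal A(t)q^{it}$ with $d=0$ add up to
\[
\frac{2}{\|q\|^{1/2}}\cdot\frac1{2\pi i}\int_{(2)}\Big(\frac t{2\pi\|q\|}\Big)^z\zeta(1+2z)e^{z^2}(1-4z^2)\frac{\mathrm dz}z.
\]
We move the contour far to the left. The residue at $z=0$ gives the main term, and the new integral is $O(T^{-1})$.

For $d\ne0$ we divide $x$ into dyadic ranges $(x_0,2x_0]$. By repeated integration by parts in $t$ and the decay of $\Psi$, we may restrict to
\[
0<|d|\le x_0T^\eta/U,\qquad x_0\ll(\|q\|T^{1+\eta})^{1/2},
\]
at a total cost of $O(1)$. For fixed $t$ and $d$, the variable $x$ runs through one residue class modulo $\|q\|$, and the summand is
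\[
2\Big(\frac{\|q\|}{x(x+d)}\Big)^{1/2}\Psi\Big(\frac{2\pi x(x+d)}{\|q\|t}\Big)\Big(1+\frac dx\Big)^{it}.
\]
The factor in front of $(1+d/x)^{it}$ has size and total variation $O(\|q\|^{1/2}/x_0)$.

Write $x=\|q\|(j+\alpha)$ with $0\le\alpha<1$ fixed, and put $J_0=x_0/\|q\|$ and $F_0=T|d|/x_0$. If $J_0$ is bounded, there are $O(1)$ terms. Otherwise each derivative of the phase $t\log(1+d/x)$ with respect to $j$ equals the corresponding derivative of $td/(\|q\|j)$, up to a factor $1+O(1/J_0+T^\eta/U)$. So the exponent pair $(\frac{11}{30},\frac{16}{30})=BA^3B(0,1)$ applies; see \cite[Chapter 3]{GK}. In either case the partial sums of $(1+d/x)^{it}$ are
\[
\ll(F_0/J_0)^{11/30}J_0^{16/30}+J_0/F_0+1\ll T^\eta(T/U)^{11/30}(T/\|q\|)^{1/12}.
\]
Here we used $F_0\le T^{1+\eta}/U$, $J_0\ll(T^{1+\eta}/\|q\|)^{1/2}$ and $J_0/F_0\ll T^\eta$. We now apply partial summation, sum over $d$ and the dyadic ranges, and integrate over $t$. This gives the stated error term.
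\end{proof}

Fix a smooth function $\psi$ with values in $[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[0,\frac12]$. Put
\[
\mu_\delta(d)=\mu(d)\psi\Big(\frac{\log d}{\delta\log T}\Big),\qquad M(s)=\sum_{d\le T^\delta}\frac{\mu_\delta(d)}{d^s},\qquad F(s)=\zeta(s)M(s).
\]

\begin{lemma}\label{Lmoll}
For $\|q\|\le T$ and $T/4\le t\le4T$ we have
\[
\sum_{d_1,d_2}\frac{\mu_\delta(d_1)\mu_\delta(d_2)}{\sqrt{d_1d_2}}\cdot\frac{\mathscr L_t-\log\|qd_2/d_1\|}{\|qd_2/d_1\|^{1/2}}\ll\frac{24^{\omega(\|q\|)}}{\|q\|^{1/2}}.
\]
\end{lemma}

\begin{proof}
We use the Fourier treatment of smooth sieve weights, as in \cite[Appendix D]{GT}. Write $e^x\psi(x)=\int\widetilde\psi(\xi)e^{-ix\xi}\sd\xi$, where $\widetilde\psi$ decays rapidly, and put $s_j=(1+i\xi_j)/(\delta\log T)$. By Cauchy's formula on the circle $|z|=1/(2\delta\log T)$, the sum equals
\[
\frac1{2\pi i}\oint\iint\widetilde\psi(\xi_1)\widetilde\psi(\xi_2)e^{z\mathscr L_t}\sum_{d_1,d_2}\frac{\mu(d_1)\mu(d_2)}{d_1^{1/2+s_1}d_2^{1/2+s_2}\|qd_2/d_1\|^{1/2+z}}\sd\xi_1\sd\xi_2\frac{\mathrm dz}{z^2}.
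\]
The inner sum is an absolutely convergent Euler product. If $p^j$ exactly divides $\|q\|$ with $j\ge1$, the factor at $p$ has modulus at most $4p^{-j/2+j|z|}$. If $p\nmid\|q\|$, the factor is
\[
1-p^{-1-s_1-z}-p^{-1-s_2-z}+p^{-1-s_1-s_2}.
\]
This is $1+O(p^{-2})$ times the Euler factor of
\[
\mathcal Z=\frac{\zeta(1+s_1+s_2)}{\zeta(1+s_1+z)\zeta(1+s_2+z)}.
\]
Every Euler factor of $\mathcal Z$ has modulus at least $1/6$, and $\|q\|^{|z|}\ll1$. So the inner sum is $\ll24^{\omega(\|q\|)}\|q\|^{-1/2}|\mathcal Z|$.

Since $1/\zeta(1+s)\ll|s|$ for $\Re s>0$, we have $\mathcal Z\ll(1+|\xi_1|)(1+|\xi_2|)/\log T$. Also $e^{z\mathscr L_t}\ll1$, and the integration over $z$ contributes a factor $O(\log T)$. The lemma follows.
\end{proof}

\begin{lemma}\label{Lmean}
Put $\kappa=\frac\delta4\log T$, and let $I$ be as in Proposition \ref{Pzero}. There is a number $B$ with $1\le B\le\exp(O(\sqrt Q))$ such that, for all $x\ge0$ and $|u|\le\sqrt T$,
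\[
\frac1U\int_IW(t)\,|F(\tfrac12+x+i(t+u))-1|\sd t\ll Be^{-\kappa x}.
\]
\end{lemma}

\begin{proof}
We first treat $x=0$ in the wider range $|u|\le T/2$. Choose $\phi$ equal to $1$ on $I+u$. By \eqref{space}, \eqref{wbound} and $L\le U^{1/2}$, we have $\int W(t-u)\phi(t)\sd t\ll U$.

In the integral $\int W(t-u)|F(\frac12+it)|^2\phi(t)\sd t$ we replace $|\zeta|^2$ by $\mathcal A$. This costs $O(U)$, since $|M(\frac12+it)|^2\ll T^\delta$. We then expand $W|M|^2$ and apply Lemma \ref{Ltwist} to the fractions $qd_2/d_1$, which satisfy $\|qd_2/d_1\|\le T^{2\theta+2\delta}$. By \eqref{wbound} and \eqref{params}, the error terms add up to
\[
\ll T^{\frac{11}6(\theta+\delta)+\frac9{20}-\frac{11}{30}a+4\eta}=UT^{-\frac{11}6\delta+4\eta}\ll U
\]
if $\eta$ is small. By Lemma \ref{Lmoll}, the main terms add up to
\[
\ll U\sum_q\frac{24^{\omega(\|q\|)}G(\|q\|)}{\|q\|^{1/2}}\le U\exp\bigg(O\Big(\sum_{p\in\PP}\frac{G(p)}{\sqrt p}\Big)\bigg)\le U\exp(O(\sqrt Q)).
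\]
The case $x=0$ now follows from the Cauchy--Schwarz inequality.

Next, $\mu_\delta(d)=\mu(d)$ for $d\le T^{\delta/2}$. So for $\Re s=\frac12+x$ with $x\ge2$ we have
\begin{equation}\label{Fright}
|F(s)-1|\le\sum_{n>T^{\delta/2}}\frac{1}{n^{1/2+x}}\sum_{d\mid n}1\ll T^{-\delta(x-1)/2}\le e^{-\kappa x}.
\end{equation}
This proves the lemma for $x\ge2$.

Finally let $0<x<2$ and $|u|\le\sqrt T$. For a measurable function $g$ with $|g|\le1$, consider
\[
e^{(s-iu)^2}\frac1U\int_Ig(t)W(t)\frac{s+it-1}{s+it+1}\big(F(s+it)-1\big)\sd t.
\]
This is holomorphic and bounded in the strip $\frac12\le\Re s\le\frac52$. On the right edge it is $O(e^{-2\kappa})$. On the left edge it is $O(B)$: for $|\Im s|\le T/2$ we use the case $x=0$, and for $|\Im s|>T/2$ the Gaussian factor outweighs the trivial bound for $F$. By the three lines theorem it is $O(Be^{-\kappa x})$ at $s=\frac12+x+iu$. At this point the rational factor has modulus $\asymp1$, and we choose $g$ to make the integrand nonnegative.
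\end{proof}

\subsection{Proof of Proposition \ref{Pzero}}

We have $\Delta/\kappa=4K^2/(\delta Q)\le1/2$. We use Selberg's identity \cite[Lemma 14]{Se}; see also \cite[Lemma 2.1]{CS}. Suppose that $F$ is holomorphic in the half-strip $\Re s\ge\sigma$, $|\Im s-v|\le\pi/(2\Delta)$, and that $F(s)=1+O(e^{-\kappa\Re s})$ there as $\Re s\to\infty$, with $\kappa>\Delta$. Then
\begin{multline*}
\frac{2\pi}\Delta\sum\cos(\Delta(\gamma'-v))\sinh(\Delta(\beta'-\sigma))
=\int_{|u|\le\frac\pi{2\Delta}}\cos(\Delta u)\log|F(\sigma+i(v+u))|\sd u\\
+\sum_\pm\int_\sigma^\infty\sinh(\Delta(\alpha-\sigma))\log\Big|F\Big(\alpha+iv\pm\frac{i\pi}{2\Delta}\Big)\Big|\sd\alpha,
\end{multline*}
where the sum on the left runs over the zeros $\beta'+i\gamma'$ of $F$ in the half-strip.

By \eqref{Fright}, this applies to $F=\zeta M$ for $\sigma\ge\frac12$ and $v\asymp T$. All terms on the left are nonnegative, and we keep only the zeros of $\zeta$ with $|\gamma-v|\le1/\Delta$. On the right we use $\log|F|\le\log(1+|F-1|)$. Integrating over $\sigma\ge\frac12$, we obtain
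\begin{align*}
n(v)&:=\sum_{\substack{\beta>1/2\\|\gamma-v|\le1/\Delta}}\big(\cosh(\Delta(\beta-\tfrac12))-1\big)\\
&\ll\Delta\int_0^\infty\cosh(\Delta x)\int\log\big(1+|F(\tfrac12+x+i(v+u))-1|\big)\sd m_0(u)\sd x.
\end{align*}
Here $m_0$ is a probability measure on $|u|\le\pi/(2\Delta)$ that does not depend on $v$.

We have $Z(t)\ll\sum_\pm\sum_{j\in\mathbb Z}(1+|j|)^{-4}n(t\pm\frac h2+\frac j\Delta)$. The trivial bound $n(v)\ll e^{\Delta/2}\log(|v|+2)$ shows that the terms with $|j|>\sqrt T$ contribute $O(1)$. Hence there is a probability measure $m$ on $|u|\le\sqrt T$ such that, for all $t\in I$,
\begin{equation}\label{Zbound}
Z(t)\ll1+\Delta\int_0^\infty\cosh(\Delta x)\int\log\big(1+|F(\tfrac12+x+i(t+u))-1|\big)\sd m(u)\sd x.
\end{equation}

Put $Y=\exp(2c_1Q^{3/4})$ with $0<c_1\le1$. Then $\Delta\log Y\le\kappa$. Splitting the integral at $x=(\log Y)/\kappa$, we find that
\[
\mathcal I:=\Delta\int_0^\infty\cosh(\Delta x)\log(1+Ye^{-\kappa x})\sd x\ll\frac\Delta\kappa(1+\log Y)^2\ll1+c_1^2\sqrt Q.
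\]
In \eqref{Zbound} we use the inequality
\[
\log(1+z)\le\log(1+Ye^{-\kappa x})+\frac z{1+Ye^{-\kappa x}}\qquad(z\ge0).
\]
The first term on its right, together with the term $1$ in \eqref{Zbound}, contributes $O(1+\mathcal I)$. This is at most $\sqrt Q/K$ if $c_1$ is small and $Q$ is large. So $Z^*(t)$ is bounded by the contribution of the second term. By Lemma \ref{Lmean} and the inequality $z/(1+z)\le\log(1+z)$,
\[
\frac1U\int_IW(t)Z^*(t)\sd t\ll\Delta\int_0^\infty\cosh(\Delta x)\frac{Be^{-\kappa x}}{1+Ye^{-\kappa x}}\sd x\le\frac BY\,\mathcal I\ll\exp(-c_1Q^{3/4}).
\]
This proves Proposition \ref{Pzero}.\qed

\section{\textbf{Proof of Theorem \ref{T1}}}\label{S5}

Take $K$ large in terms of $\epsilon$, and let $X=T$ and $\theta=\frac12-\frac1K$. This is \eqref{params} with $a=1$. If $C$ and $T$ are large, then $Q$ is as large as Sections \ref{S3} and \ref{S4} require. Moreover $H\ge3h$ and $H\ell=(H\log T)/Q\ge1$. Fix the sign $\nu$.

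By Proposition \ref{Pvar} and Markov's inequality, the first three conditions in \eqref{good} hold for all $\tau\in[T,2T]$ outside a set of measure
\[
\ll Te^{O(Q)}(H\ell)^{-c_0}\ll T(H\log T)^{-c_0/2}.
\]
The last step uses $H\log T\ge e^{CQ}$ with $C$ large. By Proposition \ref{Pzero},
\[
\int_T^{2T}\av{WZ^*}\sd\tau\le\int_T^{3T}W(t)Z^*(t)\sd t\ll T\exp(-c_1Q^{3/4}).
\]
So the fourth condition fails on a set of measure $\ll T\exp(-c_1Q^{3/4})$. Under RH it never fails.

For all remaining $\tau$, Proposition \ref{Pext} gives the lower bound $(1-O(1/K))\V\ge(1-\epsilon)\V$. We take the union of the exceptional sets for the two signs. The implied constants are absorbed by choosing $c<\min\{c_0/2,c_1\}$ and enlarging $C$.\qed

\section{\textbf{Proof of Theorem \ref{T2}}}\label{S6}

Take $K$ large and $\tau=T$. For (i) we use the parameters \eqref{params} and $H=T^a$. For (ii) we take $X=H$ and $\theta=1-1/K$.

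In both cases the coefficients of $W$ and $WD$ are supported on $\|q\|\le L^2e^\Delta$, and the sum of their absolute values is $O(X^2)$. For $q\ne1$ in this range, \eqref{space} gives
\[
H|\log q|\ge\frac H{2Le^{\Delta/2}}\gg X^{1/(2K)}.
\]
Since $\widehat\Phi$ decays rapidly, it follows that $\av W=1+O(1/X)$ and $\av{WD}=\mathcal D+O(1/X)$.

The bound $S(t)\ll\log(|t|+2)$ gives $E(t)\ll(\Delta H)^{-3}\log T=o(1)$, so $\av{WE}\le1$. Finally $\av{WZ^*}\le1$, by Proposition \ref{Pzero} in case (i) and because $Z=0$ in case (ii). Thus \eqref{good} holds. Proposition \ref{Pext} gives the lower bound $(\sqrt{2\theta}-O(1/K))\V(h,X)$, and both assertions follow when $K$ is large.\qed

\section{\textbf{Proof of Theorem \ref{T3}}}\label{S7}

We may assume that $\epsilon<\Theta$. Let $h_\pm$ be as in Proposition \ref{Pgap}. For $r$ large and $T$ large in terms of $r$, we have $\pi r\le Q(h_\pm,T)\le4\pi r$. By \eqref{Vasy},
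\[
\V(h_\pm,T)=\sqrt{2r}+O(1),\qquad\V(h_\pm,T^a)=\sqrt{2ar}+O(1).
\]
We apply Theorem \ref{T1} in case (i), Theorem \ref{T2}(i) in case (ii), and Theorem \ref{T2}(ii) in case (iii), each time with $\epsilon/4$ in place of $\epsilon$. This verifies the hypothesis of Proposition \ref{Pgap}, and \eqref{gaps} follows after adjusting $C$ and $c$.\qed

\section{\textbf{Proof of Theorem \ref{T4} and limitations of the method}}\label{S8}

Normalize $\sum|f(q)|^2=1$, and define $\ell$, $Q$ and $\V$ with $X=L$. The inner sum in the theorem has modulus at most $1$, and it vanishes for $n>L^2$. The squares and higher powers of primes contribute
\[
\ll1+\sum_{p\le L}\frac{\min\{1,h\log p\}}p\ll\log(2+h\log L)=o(\V).
\]
The primes $p\le\log L$ contribute $\ll\sqrt{\log L}/\ell=\sqrt{Q/\ell}=o(\V)$.

Now let $p>\log L$. Label each pair $\{q,pq\}$ as $\{q',q''\}$, where $\|q''\|=p\|q'\|$. For fixed $p$, a given fraction occurs at most twice as $q'$. It occurs at most once as $q''$, and only if $p$ divides $\|q''\|$. By the Cauchy--Schwarz inequality, these primes contribute at most
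\[
\frac2\pi\bigg(2\sum_{p>\log L}\frac{\sin^2(\frac h2\log p)}{p\log p}\bigg)^{1/2}\bigg(\sum_q|f(q)|^2\sum_{p\,\mid\,\|q\|}\log p\bigg)^{1/2}.
\]
The last factor is at most $\sqrt{\log L}$, and Lemma \ref{Lprime} completes the proof.\qed

\begin{remark}
By Theorem \ref{T4}, the diagonal terms of a resonator of length $L\le H$ cannot improve the constant in Theorem \ref{T2}(ii). The same holds for Theorem \ref{T1} when $L\le\sqrt T$, which is the range in which Proposition \ref{Pvar} works.

Two questions remain open. We do not improve the order of magnitude $\sqrt{h\log T}$, although the true extreme values on $[T,2T]$ are expected to be larger. Also, when $h\log T$ is bounded and RH is not assumed, the exceptional set in Theorem \ref{T1} is shown only to have small measure, and not measure $o(T)$ as $H\log T\to\infty$.
\end{remark}

\end{document}
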